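\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an upper bound for smooth values]
{A short proof of Mine's upper bound for the number of smooth values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Mine's upper bound for the number of smooth values of an integer polynomial, with the same constant and in the same range.
The inductive process of the original proof is replaced by one double count of pairwise coprime prime powers.
The resulting bound is slightly stronger.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\subsection{Statement of the main results}\label{sec:1.1}
A nonzero integer is called \textit{$y$-smooth} if none of its prime factors exceeds $y$.
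For $f(t) \in \mathbb{Z}[t]$, we write $\Psi_f(x,y)$ for the number of positive integers $n \leq x$ at which $f$ takes a $y$-smooth value.
When $f(t)=t$ and $u>0$ is fixed, Dickman's theorem \cite{Dickman} states that $\Psi_f(x,x^{1/u}) \sim \rho(u)x$, where $\rho$ is the function now named after him.

Let $d_1,\ldots,d_g$ be the degrees of the distinct non-constant irreducible factors of $f$, and put $d=d_1+\cdots+d_g$.
Martin \cite{Martin} predicted that $\Psi_f(x,x^{1/u})$ is asymptotic to $\rho(d_1u)\cdots\rho(d_gu)x$.
Upper bounds go back to Hmyrova \cite{Hmyrova} for irreducible $f$.
For general $f$, Timofeev \cite{Timofeev} gave the estimate
\begin{align*}
\Psi_f(x,x^{1/u})
< \frac{(g+\epsilon)^{[u]}}{d(d-1)^{[u]-1}u^{[u]}}\, x
\end{align*}
for $\epsilon>0$, large $x$ and $1 \leq u \leq \sqrt{(\log x)/(d+\epsilon)}$, where $[u]$ is the integer part of $u$.
Mine \cite[Theorem 1.1]{Mine} inserted into this bound the factor
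\begin{align}\label{eq:gamma}
\gamma_f(u)
= \frac{1}{2}+a+\sqrt{a+a^2},
\qquad
a=\frac{2g+1}{16du},
\end{align}
which is less than $1$ whenever $g<d$.
His result reads as follows.

\begin{theorem}[Mine]\label{thm:1.1}
Let $f(t) \in \mathbb{Z}[t]$, $g$ and $d$ be as above, with $d \geq 2$.
If $x$ is sufficiently large and $1 \leq u \leq \sqrt{\log x}/\log\log x$, then
\begin{align*}
\Psi_f(x,x^{1/u})
< \gamma_f(u) \frac{g^{[u]}}{d(d-1)^{[u]-1}u^{[u]}}
\left(x+O\left(\frac{x}{\log\log x}\right)\right),
\end{align*}
with an implied constant depending on $f$ alone.
\end{theorem}

The case $u=1$ is applied in \cite{Mine} to a lemma of Cassels on shifted algebraic numbers and to primitive divisors of $n^2+b$.
Our purpose is to prove Theorem \ref{thm:1.1} by a simpler argument.
With no extra work, the argument gives the following.

\begin{theorem}\label{thm:1.2}
Under the hypotheses of Theorem \ref{thm:1.1}, and with $m=[u]$, we have
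\begin{align*}
\Psi_f(x,x^{1/u})
\leq \gamma_f(u) \frac{g^{m}x}{du(du-1)\cdots(du-m+1)}
\left(1+O\left(\frac{u}{\sqrt{\log x}}\right)\right),
\end{align*}
with an implied constant depending on $f$ alone.
\end{theorem}

This contains Theorem \ref{thm:1.1}, because $du-j>(d-1)u$ for $1 \leq j<m$ and $u/\sqrt{\log x} \leq 1/\log\log x$.
In fact the ratio of the two main terms is
\begin{align*}
\prod_{j=1}^{m-1}\left(1-\frac{u-j}{du-j}\right)
\leq \exp\left(-\frac{m(m-1)}{2du}\right).
\end{align*}

Section \ref{sec:2} fixes the notation and removes a negligible set of integers.
The double count is carried out in Section \ref{sec:3}, and both theorems are deduced from it in Section \ref{sec:4}.

\subsection{Relation to earlier arguments}\label{sec:1.2}
The only earlier proof of Theorem \ref{thm:1.1} that we know is the one in \cite[Sections 2--4]{Mine}, and we keep two ideas from it.
One is due to Cassels \cite{Cassels}: split the factors of $f(n)$ at $\sqrt{y}$, where $y=x^{1/u}$, and apply the Cauchy--Schwarz inequality to the small ones.
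The other is due to Timofeev \cite{Timofeev}: extract further factors from a smooth value, weighting each by its logarithm.
For both attributions we rely on the account in \cite{Mine}.
Combining the two ideas, and the constant \eqref{eq:gamma} that results, are due to Mine.

The simplification comes from the choice of the factors to be extracted.
In \cite{Mine}, they are all the prime powers in the identity $\log f(n)=\sum_{k \mid f(n)}\Lambda(k)$.
These may exceed $y$, so the modulus must be truncated at every step of an induction, which produces four families of multiple sums.
They may also be powers of the same prime, so the number of roots of $f$ modulo their product does not factor.
Each sum is therefore decomposed further according to which variables share a factor with the discriminant.

We first discard the values divisible by a prime power exceeding $y$.
The remaining ones are $y$-ultrafriable in the terminology of Tenenbaum \cite{Tenenbaum}.
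From them we extract \textit{distinct} members of the canonical factorization into prime powers.
These are pairwise coprime, and any $[u]$ of them have product at most $x$, so neither difficulty arises.
One inequality, Proposition \ref{prop:3.1}, then serves for both the large and the small factors.
Removing exceptional values and summing over tuples of distinct prime factors is a familiar procedure in the study of the Poisson--Dirichlet law; see Bharadwaj and Rodgers \cite{BR}, who treat polynomial values with tuples of fixed length.

No result of \cite{Mine} is used below.
The only results quoted are three classical estimates, which \cite{Mine} also needs.

\section{Strategy and the initial estimates}\label{sec:2}
Replacing $f$ by the product of its distinct non-constant irreducible factors cannot decrease $\Psi_f(x,y)$.
We therefore assume that $f=f_1\cdots f_g$ is primitive of degree $d$, with nonzero discriminant $\Delta$.
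From now on, $x$ is large in terms of $f$, and implied constants depend only on $f$.
Put
\begin{gather*}
y=x^{1/u}, \qquad m=[u], \qquad D=du, \qquad \ell=\sqrt{\log x}, \\
M=\frac{g^m}{D(D-1)\cdots(D-m+1)}.
\end{gather*}
The assumption $1 \leq u \leq \ell/\log\log x$ gives
\begin{align}\label{eq:range}
\log y=\frac{\ell^2}{u} \geq 4\ell,
\qquad
D \leq \log x \leq y,
\qquad
D^m \leq (\log x)^u \leq e^{\ell}.
\end{align}
The letter $p$ denotes a prime, and $q$ denotes a prime power greater than $1$.
We write $k \parallel r$ if $k \mid r$ and $(k,r/k)=1$.
The \textit{weight} of $q$ is
\begin{align*}
\tau(q)=\frac{\log q}{\log y}.
\end{align*}
The plan is to show that, for all but a negligible number of smooth values, the factors $q \parallel f(n)$ have weights at most $1$ which add up to about $D$.
Such a value has many divisors not exceeding $x$, and these can be counted by congruences.

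Let $\omega_f(k)$ be the number of roots of $f$ modulo $k$.
This function is multiplicative by the Chinese remainder theorem.
We use the following facts.
\begin{itemize}
\item[(i)]
We have $\omega_f(q) \leq d\Delta^2$ for every prime power $q$; see \cite[Theorem 54]{NagellBook}.
\item[(ii)]
We have $\sum_{p \leq Z}\omega_f(p)(\log p)/p=g\log Z+O(1)$ for $Z \geq 1$.
For each irreducible $f_i$, with $1$ in place of $g$, this is a theorem of Nagell \cite{Nagel}.
It extends to $f$ since $\omega_f(p)=\sum_i \omega_{f_i}(p)$ for all but finitely many $p$.
\item[(iii)]
There are $O(Z/\log Z)$ prime powers up to $Z \geq 2$ (Chebyshev).
\end{itemize}

The rounding error in counting a residue class is absorbed by the function
\begin{align*}
w_Y(k)=\omega_f(k)\left(\frac{1}{k}+\frac{1}{Y}\right).
\end{align*}
Directly from the definition, we have
\begin{align}
\#\{1 \leq n \leq x : k \mid f(n)\}
&\leq x\,w_Y(k)
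&&\text{if $Y \leq x$}, \label{eq:count}\\
w_{YY'}(kk')
&\leq w_Y(k)\,w_{Y'}(k')
&&\text{if $(k,k')=1$}. \label{eq:submult}
\end{align}

\begin{lemma}\label{lem:2.1}
For $j \in \{1,2\}$, $0<\theta \leq 1$ and $Y \geq y^\theta$, we have
\begin{align*}
\sum_{q \leq y^\theta} w_Y(q)\tau(q)^j
= \frac{g\theta^j}{j}+O\left(\frac{1}{\ell}\right).
\end{align*}
\end{lemma}

\begin{proof}
For $1 \leq Z \leq Y$, we have
\begin{align*}
\sum_{q \leq Z} w_Y(q)\log q
= \sum_{q \leq Z}\frac{\omega_f(q)\log q}{q}+O(1)
= g\log Z+O(1).
\end{align*}
The first equality follows from (i) and (iii).
The second follows from (ii), since the proper prime powers contribute $O(1)$ by (i).
Partial summation then gives
\begin{align*}
\sum_{q \leq Z} w_Y(q)(\log q)^2
= \frac{g}{2}(\log Z)^2+O(1+\log Z).
\end{align*}
Take $Z=y^\theta$, divide by $(\log y)^j$, and recall that $\log y \geq \ell$.
\end{proof}

Let $S$ be the set of integers $n$ with $xe^{-2\ell}<n \leq x$ such that no prime power exceeding $y$ divides $f(n)$.
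For $n \in S$, we have $\log|f(n)| \geq d\log n-O(1) \geq d(\ell^2-3\ell)$.
Hence
\begin{align}\label{eq:total}
\sum_{q \parallel f(n)}\tau(q)
= \frac{\log|f(n)|}{\log y}
\geq L,
\qquad\text{where}\quad
L=D\left(1-\frac{3}{\ell}\right).
\end{align}

\begin{lemma}\label{lem:2.2}
We have $\Psi_f(x,y) \leq |S|+O(Mxu/\ell)$.
\end{lemma}

\begin{proof}
For $p \leq y$, let $q_p$ be the least power of $p$ exceeding $y$, so that $q_p \geq \max(y,p^2)$.
If $n \leq x$ is not in $S$ and $f(n)$ is $y$-smooth, then either $n \leq xe^{-2\ell}$ or some $q_p$ divides $f(n)$.
By \eqref{eq:count}, (i) and (iii), the number of such $n$ is
\begin{align*}
\ll xe^{-2\ell}+\sum_{p \leq y}\left(\frac{x}{\max(y,p^2)}+1\right)
\ll xe^{-2\ell}+\frac{x}{\sqrt{y}}+\frac{y}{\log y}.
\end{align*}
By \eqref{eq:range}, we have $\sqrt{y} \geq e^{2\ell}$ and $M \geq D^{-m} \geq e^{-\ell}$.
Thus each of the first two terms is at most $Mxe^{-\ell}$.
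Also $Mx \geq (y/D)^m \geq y/D$, so the third term is at most $MxD/\log y=dMx(u/\ell)^2$.
All three are $O(Mxu/\ell)$.
\end{proof}

\section{A double count}\label{sec:3}
Define $N(k)=\#\{n \in S : k \parallel f(n)\}$.
By \eqref{eq:count}, we trivially have $N(k) \leq x\,w_y(k)$.
The next result lowers the factor $x$, uniformly in $k \leq y$.

\begin{proposition}\label{prop:3.1}
There is a positive number $K$, independent of $k$, such that
\begin{align*}
K=\frac{DMx}{g}\left(1+O\left(\frac{u}{\ell}\right)\right)
\quad\text{and}\quad
N(k) \leq K\,w_y(k)
\quad\text{for $1 \leq k \leq y$}.
\end{align*}
\end{proposition}

\begin{proof}
For $m=1$ we take $K=x$, so let $m \geq 2$.
For $1 \leq j<m$ we have $D-j>D/2$, and hence $L-j=(D-j)(1+O(1/\ell))>0$.
Consider
\begin{align*}
T=\sum_{\substack{n \in S \\ k \parallel f(n)}}\
\sum_{\substack{q_1,\ldots,q_{m-1} \parallel f(n)/k \\ q_1,\ldots,q_{m-1} \text{ distinct}}}
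\tau(q_1)\cdots\tau(q_{m-1}).
\end{align*}

First fix $n$.
Once $q_1,\ldots,q_{j-1}$ have been chosen, the available choices for $q_j$ have product $|f(n)|/(kq_1\cdots q_{j-1})$.
The denominator is at most $y^j$, so by \eqref{eq:total} their weights add up to at least $L-j$.
Therefore
\begin{align*}
T \geq N(k)\,(L-1)\cdots(L-m+1).
\end{align*}

Next fix a tuple $(q_1,\ldots,q_{m-1})$ that occurs in $T$.
The numbers $k,q_1,\ldots,q_{m-1}$ are pairwise coprime and at most $y$, and their product divides $f(n)$.
By \eqref{eq:count} with $Y=y^m \leq x$, followed by \eqref{eq:submult}, the tuple occurs for at most $x\,w_y(k)w_y(q_1)\cdots w_y(q_{m-1})$ values of $n$.
Therefore
\begin{align*}
T \leq x\,w_y(k)\Bigg(\sum_{q \leq y}w_y(q)\tau(q)\Bigg)^{m-1}.
\end{align*}

Comparing the two bounds and using Lemma \ref{lem:2.1}, we obtain $N(k) \leq K\,w_y(k)$ with
\begin{align*}
K=x\prod_{j=1}^{m-1}\frac{\sum_{q \leq y}w_y(q)\tau(q)}{L-j}
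= x\prod_{j=1}^{m-1}\frac{g}{D-j}\left(1+O\left(\frac{1}{\ell}\right)\right).
\end{align*}
This has the required form because $m \leq u \leq \ell$.
\end{proof}

\section{Proof of Theorems \ref{thm:1.1} and \ref{thm:1.2}}\label{sec:4}
For $n \in S$, split the sum in \eqref{eq:total} as $A(n)+B(n)$, where $A(n)$ contains the terms with $q>\sqrt{y}$ and $B(n)$ those with $q \leq \sqrt{y}$.
Proposition \ref{prop:3.1} and Lemma \ref{lem:2.1} give
\begin{align*}
\sum_{n \in S}A(n)
= \sum_{\sqrt{y}<q \leq y}\tau(q)N(q)
\leq K\left(\frac{g}{2}+O\left(\frac{1}{\ell}\right)\right).
\end{align*}
Two distinct factors $q,q' \parallel f(n)$ are coprime, and $qq' \leq y$ if both occur in $B(n)$.
Hence the same two results, together with \eqref{eq:submult}, give
\begin{align*}
\sum_{n \in S}B(n)^2
&= \sum_{q \leq \sqrt{y}}\tau(q)^2N(q)
+ \sum_{\substack{q,q' \leq \sqrt{y} \\ (q,q')=1}}\tau(q)\tau(q')N(qq') \\
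&\leq K\sum_{q \leq \sqrt{y}}w_y(q)\tau(q)^2
+ K\Bigg(\sum_{q \leq \sqrt{y}}w_{\sqrt{y}}(q)\tau(q)\Bigg)^2 \\
&= K\left(\frac{g}{8}+\frac{g^2}{4}+O\left(\frac{1}{\ell}\right)\right).
\end{align*}
Summing \eqref{eq:total} over $S$ and applying the Cauchy--Schwarz inequality, we have
\begin{align*}
L|S|
\leq \sum_{n \in S}A(n)+\Bigg(|S|\sum_{n \in S}B(n)^2\Bigg)^{1/2}.
\end{align*}
Since $L=D(1-3/\ell)$, it follows that
\begin{align*}
D|S| \leq \frac{gK_1}{2}+\sqrt{\frac{g(2g+1)}{8}K_1|S|},
\end{align*}
where $K_1=K(1+C/\ell)$ and $C$ is a sufficiently large constant depending on $f$.
In terms of $\sigma=D|S|/(gK_1)$ and the number $a=(2g+1)/(16D)$ in \eqref{eq:gamma}, this says that
\begin{align*}
\sigma \leq \frac{1}{2}+\sqrt{2a\sigma}.
\end{align*}
Thus either $\sigma \leq 1/2$ or $(\sigma-1/2)^2 \leq 2a\sigma$.
The larger root of $(X-1/2)^2=2aX$ is $\gamma_f(u)$, which exceeds $1/2$, so $\sigma \leq \gamma_f(u)$ in both cases.
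By the formula for $K$ in Proposition \ref{prop:3.1}, we conclude that
\begin{align*}
|S| \leq \gamma_f(u)\frac{gK_1}{D}
= \gamma_f(u)Mx\left(1+O\left(\frac{u}{\ell}\right)\right).
\end{align*}
As $\gamma_f(u)>1/2$, the error term of Lemma \ref{lem:2.2} can be absorbed into this bound.
This proves Theorem \ref{thm:1.2}.
Theorem \ref{thm:1.1} follows as explained in Section \ref{sec:1.1}, its inequality becoming strict when the implied constant is enlarged.
\qed

\end{document}
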